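\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newcommand{\hd}{\dim_{\mathrm H}}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}

\begin{document}
\title{Measure of full dimension for nonconformal repellers in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\scriptsize ABSTRACT}
\begin{footnotesize}
Consider a dominated expanding skew product of the $d$-torus and a basic set for it. We prove that if the ratios between the Lyapunov exponents vary little over the invariant measures, then the set carries a unique ergodic measure of full Hausdorff dimension. In particular this holds for every small nonlinear skew-product perturbation of a Sierpinski sponge with distinct bases. So the conjecture of Gatzouras and Peres, which Das and Simmons disproved for skew products with $d\ge3$, is true near these linear models in every dimension. The skew-product hypothesis cannot be removed: we construct repellers with a dimension gap which converge to a Sierpinski sponge in the $C^\infty$ topology.
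\end{footnotesize}

\section{Introduction}

Let a smooth map be expanding on a compact invariant set $\Lambda$. Is there an ergodic measure on $\Lambda$ with the same Hausdorff dimension as $\Lambda$? For conformal maps there is, by Bowen \cite{Bo} and Ruelle \cite{R}. Gatzouras and Peres \cite{GP1,GP2} conjectured that conformality is not needed. Das and Simmons \cite{DS} refuted this with a self-affine set in $\R^3$ having a \emph{dimension gap}: its dimension exceeds the supremum of the dimensions of its invariant measures. Their map is a skew product, and the gap survives perturbation among such self-affine sets. In this work we show that, in every dimension, a skew product can have a gap only if the ratios of its Lyapunov exponents vary by a definite amount.

We recall the earlier positive results. Bedford \cite{Be} and McMullen \cite{M} treated Sierpinski carpets, and Lalley and Gatzouras \cite{LG} a wider class of self-affine carpets. Kenyon and Peres \cite{KP} found a measure of full dimension on every invariant set of a diagonal linear map of $\T^d$, and Feng \cite{F} proved its uniqueness under weak specification. For nonlinear maps with two rates of expansion, the variational principle for the dimension was proved for products in \cite{GP1}, and by Luzia \cite{L1} for skew-product perturbations of Sierpinski carpets. In the paper \cite{L2}, which is our starting point, Luzia showed that the supremum is attained. He later obtained uniqueness near Sierpinski carpets \cite{L4}, and studied self-affine sponges in $\R^3$ \cite{L3}. In a complementary direction, Li, Pan, Tong and Xu \cite{LPTX} computed the dimension of generic repellers on surfaces, a result which does not cover skew products.

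With three or more variable rates there is a new difficulty. The points constructed in \cite{DS} have digit statistics which oscillate in $\log n$, and they gain dimension from the oscillation. We show that this gain is bilinear in the fluctuations of the entropies and of the exponents, whereas the cost of the fluctuations is quadratic. When the ratios of the exponents are nearly constant, the cost is the larger of the two.

We first state the result in symbolic form. Let $\D=\D_1\times\dots\times\D_d$ be a finite alphabet, $\sigma$ the shift on $\Sigma=\D^{\mathbb N}$, and $\pi_i$ the projection to the first $i$ coordinates ($\pi_0$ is constant). Let $X\subset\Sigma$ be an \emph{irreducible sofic shift}, that is, the set of labels of infinite paths in a finite strongly connected graph with edges labelled by $\D$. Denote by $\M(X)$ the set of invariant probability measures, by $h_i(\mu)$ the entropy of $(\pi_i)_*\mu$, and put $\gamma_i=h_i-h_{i-1}$. For $0<\theta<1$ let $\|\varphi\|_\theta=\sup|\varphi|+\sup_n\theta^{-n}\mathrm{var}_n\varphi$ be the H\"older norm on $\Sigma$. Birkhoff sums are written $S_n\varphi$.

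Given positive H\"older functions $\varphi_1\le\dots\le\varphi_d$ on $\Sigma$, put
\[
\chi_i(\mu)=\int\varphi_i\,d\mu,\qquad D(\mu)=\sum_{i=1}^d\frac{\gamma_i(\mu)}{\chi_i(\mu)}.
\]
For $d=2$ this is the functional of \cite{L2}. A \emph{box of depth} $(n_1,\dots,n_d)$ is the set of sequences in $X$ whose first $n_i$ letters have prescribed $i$-th coordinates, for every $i$. Let $n_i(t,\omega)=\max\{n:S_n\varphi_i(\omega)\le t\}$, and let $Q_t(\omega)$ be the box of depth $\mathbf n(t,\omega)=(n_i(t,\omega))_i$ containing $\omega$.

\begin{definition}
A continuous map $\Pi\colon X\to\R^d$ is \emph{adapted} if there is $C$ such that, for all $\omega\in X$ and $t>0$,
\begin{enumerate}
\item[(i)] $\operatorname{diam}\Pi(Q_t(\omega))\le Ce^{-t}$;
\item[(ii)] $\Pi^{-1}B(\Pi\omega,e^{-t}/C)$ meets at most $C$ boxes of depth $\mathbf n(t,\omega)$.
\end{enumerate}
\end{definition}

The dimension of a measure is the infimum of the Hausdorff dimensions of sets of full measure.

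\begin{thA}
Given $X$, $\theta$ and $R>1$, there is $\eta>0$ with the following property. Suppose that $1/R\le\varphi_1\le\dots\le\varphi_d$, that $\|\varphi_i\|_\theta\le R$, and that each ratio $\chi_i/\chi_1$ varies by at most $\eta$ on $\M(X)$. Then $D$ has a unique maximizer $\mu_*\in\M(X)$, this measure is ergodic, and for every adapted map $\Pi$,
\[
\hd\Pi(X)=\hd\Pi_*\mu_*=D(\mu_*).
\]
\end{thA}

Now let $f_0$ be the endomorphism of $\T^d$ given by a lower triangular integer matrix $A$ whose diagonal entries satisfy $2\le|m_1|<\dots<|m_d|$. Take $\D_i=\{0,\dots,|m_i|-1\}$.

\begin{definition}
A \emph{sofic set} of $f_0$ is a set
\[
\Lambda_0=\Big\{\sum_{n\ge1}A^{-n}\omega_n\bmod\mathbb Z^d:\omega\in X\Big\}
\]
with $X$ an irreducible sofic shift. It is a \emph{Sierpinski sponge} if $A$ is diagonal with positive entries and $X$ is the full shift on a subset of $\D$.
\end{definition}

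Every basic set, meaning a transitive locally maximal invariant set, is sofic (see Section 4). An expanding map $f$ homotopic to $f_0$ is conjugate to it by a homeomorphism $h$ homotopic to the identity, and $h$ can be taken close to the identity when $f$ is $C^1$ close to $f_0$ \cite{S}. We call $\Lambda=h(\Lambda_0)$ the \emph{continuation} of $\Lambda_0$.

\begin{definition}
A \emph{skew product} is a map of $\T^d$ of the form
\[
f(x)=(f_1(x_1),f_2(x_1,x_2),\dots,f_d(x_1,\dots,x_d)).
\]
It belongs to $\mathcal S(\alpha,R)$, where $0<\alpha\le1$, if $\|Df\|_{C^\alpha}\le R$ and, at every point, $|\partial_1f_1|\ge e^{1/R}$ and $|\partial_{i+1}f_{i+1}|\ge e^{1/R}|\partial_if_i|$.
\end{definition}

Such a map is expanding, and the Lyapunov exponents of an ergodic measure $\mu$ are $\chi_i(\mu)=\int\log|\partial_if_i|\,d\mu$.

\begin{thB}
Given a sofic set $\Lambda_0$ of $f_0$, and $\alpha$ and $R$, there is $\eta>0$ with the following property. Let $f\in\mathcal S(\alpha,R)$ be homotopic to $f_0$, and let $\Lambda$ be the continuation of $\Lambda_0$. If each ratio $\chi_i/\chi_1$ varies by at most $\eta$ over the invariant measures on $\Lambda$, then there is exactly one ergodic measure $\mu$ on $\Lambda$ with
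\[
\hd\mu=\hd\Lambda.
\]
In particular, this holds for every skew product sufficiently $C^{1+\alpha}$ close to $f_0$.
\end{thB}

\begin{rem}
The existence theorem of \cite{L2} for perturbations of carpets is the case in which $d=2$ and $X$ is a full shift. Theorem B does not require $f$ to be close to a linear map, nor any mixing along the fibres of the projections. By \cite{DS}, some restriction on the exponents is necessary when $d\ge3$. Uniqueness can fail without one even when $d=2$ \cite{BF2}.
\end{rem}

The other hypothesis is also necessary, even for arbitrarily small perturbations.

\begin{thC}
There are a diagonal map $f_0$ of $\T^3$ as above, a Sierpinski sponge $\Lambda_0$, and maps $f$ arbitrarily $C^\infty$ close to $f_0$, such that the continuation $\Lambda$ satisfies
\[
\hd\Lambda>\sup\{\hd\mu:\mu\text{ is $f$-invariant and ergodic, }\mu(\Lambda)=1\}.
\]
\end{thC}

To estimate the cost of fluctuations we use the \emph{weighted pressure} of \cite{BF1,F},
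\[
P(b,\varphi)=\sup_{\mu\in\M(X)}\Big\{\sum_{i=1}^db_i\gamma_i(\mu)+\int\varphi\,d\mu\Big\},\qquad b\in(0,\infty)^d.
\]
For decreasing weights, Feng \cite{F} proved that the supremum is attained at a unique measure. This gives one derivative of $P$. We need uniform bounds on three, so we include a proof of the following auxiliary statement.

\begin{thD}
Let $\tau\mapsto(b,\varphi)$ be an affine map on $[-1,1]^m$ with $1/R\le b_i\le R$ and $\|\varphi\|_\theta\le R$ throughout. Then $\tau\mapsto P(b,\varphi)$ is $C^\infty$, and its $C^k$ norm is bounded in terms of $X,\theta,R,k$ and $m$.
\end{thD}

\section{Proof of Theorem D}

Fix a graph presenting $X$, with vertex set $V$, and a vertex $o$. In this section $O(1)$ and the positive constants $C,c$ depend only on the graph, $\theta$ and $R$.

A \emph{word of level $i$} is a word in the alphabet $\pi_i\D$. Thus a word of level $0$ is just a length. The \emph{$i$-label} of a path is the image of its label under $\pi_i$. We write $w\mapsto v$ if $w$ projects to the word $v$ of the next lower level.

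Fix $\omega_*\in\Sigma$, and put $S\varphi(w)=S_{|w|}\varphi(w\omega_*)$ for words of level $d$. For $I,J\subset V$, let $G_d^{I,J}(w)=S\varphi(w)$ if $w$ labels a path from $I$ to $J$, and $G_d^{I,J}(w)=-\infty$ otherwise. As in \cite{BF1,F}, define
\[
G_{i-1}^{I,J}(v)=b_i\log\sum_{w\mapsto v}\exp\big(G_i^{I,J}(w)/b_i\big),\qquad G_i=G_i^{o,V}.
\]
Then $G_i^{I,J}(v)$ is finite exactly when $v$ is the $i$-label of a path from $I$ to $J$, and in that case it is $O(|v|)$. Bounded distortion and downward induction on $i$ give
\begin{equation}\label{split}
G_i^{I,J}(vv')=\max_{p\in V}\{G_i^{I,p}(v)+G_i^{p,J}(v')\}+O(1).
\end{equation}
Taking empty words shows that $G_i^{I,J}=\max_{p\in I,\,q\in J}G_i^{p,q}+O(1)$.

Let $\mathbf q$ be a probability vector on the labels of paths of length $n$ from $I$ to $J$, and let $H_i(\mathbf q)$ be the entropy of its image under $\pi_i$. The Gibbs inequality, applied conditionally for $i=d,\dots,1$, gives
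\[
\sum_ib_i\big(H_i(\mathbf q)-H_{i-1}(\mathbf q)\big)+\sum_w\mathbf q(w)S\varphi(w)\le G_0^{I,J}(n),
\]
with equality for a suitable $\mathbf q$. Using the marginals of invariant measures we get $P\le\liminf G_0^{V,V}(n)/n$. Concatenating independent loops at $o$ with the optimal $\mathbf q$, and averaging under the shift, we get $G_0^{o,o}(n)\le nP+O(1)$. Any two vertices are joined by a path of bounded length, so \eqref{split} now gives $G_0^{V,V}(n)\le nP+O(1)$ and $G_0(n)=G_0^{V,V}(n)+O(1)$. Hence $G_0(n)/n\to P$, and
\begin{equation}\label{gibbs}
\sum_ib_i\big(H_i(\mathbf q)-H_{i-1}(\mathbf q)\big)+\sum_w\mathbf q(w)S\varphi(w)\le nP(b,\varphi)+O(1)
\end{equation}
for every probability vector $\mathbf q$ on the words of length $n$ of $X$.

The next lemma is a variant of the routing property of transition blocks \cite{AQ}.

\begin{lemma}\label{route}
Given $0\le i\le d$ and a path $z$, there is a path $z^-zz^+$ with the following property. Let $x$ and $y$ be paths with the same initial vertex and the same $i$-label, and suppose that $x$ ends with $z^-zz^+$. Then the corresponding final segment of $y$ can be replaced by a path $y^-zy^+$ with the same endpoints and the same $i$-label, where $|y^-|=|z^-|$.
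\end{lemma}

\begin{proof}
To a nonempty word $v$ of level $i$ associate the relation $[v]\subset V\times V$ formed by the endpoints of paths with $i$-label $v$. These relations form a finite semigroup. It has nonempty idempotents, because the graph has loops. Choose one, $e=[v]$, which is minimal among them for the order defined by $e'\le e$ if $e'=ee'e$.

Call $r$ \emph{recurrent} if $(r,r)\in e$. Since $e=e^k$ for all $k$, the pigeonhole principle shows that for every $(p,q)\in e$ there is a recurrent $r$ with $(p,r),(r,q)\in e$.

Suppose that two paths from a vertex $s$, both with $i$-label $a$, end at recurrent vertices $r$ and $r'$. We claim that $(r,r')\in e$. Let $u$ be the $i$-label of a path from $r$ to $s$. The relation $[vuav]$ contains $(r,r)$ and $(r,r')$, and so do all its powers. One of these powers is a nonempty idempotent $\le e$, and so equals $e$. This proves the claim.

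Fix a recurrent vertex $r_0$, a loop $\ell$ at $r_0$ with $i$-label $v$, and a loop $\hat z$ at $r_0$ containing $z$. Put $z^-zz^+=\ell\hat z\ell$. Let $p$ and $q$ be the endpoints of the final segment of $y$. Over the first copy of $\ell$ we can go from $p$ to a recurrent vertex $r$. Comparing with $x$, the claim gives $(r,r_0)\in e$, so $(p,r_0)\in e$. Over the last copy of $\ell$, the path $y$ goes from some $p'$ to $q$, and there is a recurrent $r'$ with $(p',r'),(r',q)\in e$. The claim gives $(r_0,r')\in e$, so $(r_0,q)\in e$. The new segment goes from $p$ to $r_0$, follows $\hat z$, and goes from $r_0$ to $q$.
\end{proof}

Let $z_{d+1}$ be an edge. For $i=d,\dots,0$, let $z_i=z_i^-z_{i+1}z_i^+$ be given by Lemma \ref{route} at level $i$, and let $\ell_i$ be its $i$-label. Let $I_i$ be the set of vertices joined to the start of $z_{i+1}$ by a path with the $i$-label of $z_i^-$. Let $J_i$ be the set of vertices reached from the end of $z_{i+1}$ by a path with the $i$-label of $z_i^+$.

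A word $a=\tilde a\ell_i$ is \emph{marked} if it is the $i$-label of a path from $o$ which ends with $z_i$. Suppose this holds, and let $p$ be reached from $o$ with $i$-label $\tilde a$. By Lemma \ref{route}, $\ell_i$ labels a path from $p$ to $q$ if and only if $p\in I_i$ and $q\in J_i$. So the set of vertices reached from $o$ with $i$-label $a$ is exactly $J_i$, and \eqref{split} gives
\begin{equation}\label{mark1}
G_i(av)=G_i(a)+G_i^{J_i,V}(v)+O(1).
\end{equation}
For $i<d$, a word $w$ of level $i+1$ and a word $v$ of level $i$, put
\[
Z(w,v)=\sum_{w'\mapsto v}\exp\big(G_{i+1}(ww')/b_{i+1}\big).
\]
By \eqref{split}, $b_{i+1}\log Z(w,v)=\max_p\{G_{i+1}^{o,p}(w)+G_i^{p,V}(v)\}+O(1)$. Consequently, if $w\mapsto\tilde a$ and $\tilde a\ell_i$ is marked,
\begin{equation}\label{mark2}
b_{i+1}\log Z(w,\ell_iv)=G_{i+1}^{o,I_i}(w)+G_i^{J_i,V}(v)+O(1).
\end{equation}

For words $a,a'$ with finite $G_i$, define
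\[
\rho_i(a,a')=\sup_v\big|G_i(av)-G_i(a)-G_i(a'v)+G_i(a')\big|.
\]
Here we omit those $v$ for which both $G_i(av)$ and $G_i(a'v)$ are infinite. Let $a$ be marked and $G_i(au)$ finite. We say that $u$ \emph{has $N$ marks} if it contains $N$ disjoint occurrences of $\ell_i$ such that the prefix of $au$ ending with each of them is marked. This does not depend on $a$, since the vertices reached by $a$ always form the set $J_i$.

\begin{proposition}\label{memory}
There are nonincreasing sequences $\varepsilon_i(N)<\infty$, $N\ge0$, depending only on the graph, $\theta$ and $R$, and decaying faster than any power of $N$, such that
\[
\rho_i(au,a'u)\le\varepsilon_i(N)
\]
whenever $a,a'$ are marked words of level $i$ and $u$ has $N$ marks.
\end{proposition}

\begin{proof}
By \eqref{mark1}, $\rho_i(au,a'u)\le2\rho_i(a,a')\le C$. For $i=d$, H\"older continuity gives the bound $C\theta^N$. We proceed by downward induction, with a coupling in the spirit of \cite{BFG}. Let $i<d$ and $N\ge4$. Fix $v$ with $G_i(auv)$ finite, which is equivalent to $G_i(a'uv)$ being finite.

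A \emph{position} is a splitting $u=u_1u_2$ such that $u_2$ contains the last mark. A \emph{past} at this position is a word $w$ of level $i+1$ which projects to $au_1$ or to $a'u_1$ and satisfies $Z(w,u_2)>0$. If $u_2=u_3u_4$ gives a later position, put
\[
r(w)=\frac{Z(w,u_2v)}{Z(w,u_2)},\qquad p(w'|w)=\frac{Z(ww',u_4)}{Z(w,u_2)}\quad(w'\mapsto u_3).
\]
These are consistent transition probabilities, and $r(w)=\sum_{w'}p(w'|w)r(ww')$. The number $\exp((G_i(auv)-G_i(au))/b_{i+1})$ is an average of values of $r$ at any given position, and the same holds with $a'$ in place of $a$.

By \eqref{mark2} there is $r_0>0$ such that $r_0/C\le r\le Cr_0$ at the start of the last mark, and therefore at all positions. So it suffices to bound the oscillation of $r/r_0$ at the start of the first mark. We use two facts.

(a) If $w,\bar w$ are pasts at the same position and $\rho_{i+1}(w,\bar w)\le\rho$, then $r(w)/r(\bar w)$ and $p(w'|w)/p(w'|\bar w)$ lie between $e^{-2R\rho}$ and $e^{2R\rho}$. This is immediate from the definition of $Z$.

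(b) If $w$ is a past at the start of a mark other than the last, there is $w'$ of length $|z_i^-z_{i+1}|$ such that $ww'$ is marked at level $i+1$ and $p(w'|w)\ge c$. To see this, choose $p\in I_i$ maximizing $G_{i+1}^{o,p}(w)$. Let $w'$ be the $(i+1)$-label of a path from $p$ which has the $i$-label of $z_i^-$ and is followed by $z_{i+1}$. This path can be continued to any vertex of $J_i$ with the $i$-label of $z_i^+$. So, by \eqref{split} and \eqref{mark2}, the numerator of $p(w'|w)$ is at least a constant multiple of its denominator.

Put $n=\lfloor\sqrt N\rfloor-1$. For $0\le j\le n$, let $O_j$ be the oscillation of $r$ over all pasts at the start of mark number $1+j(n+1)$. Take two such pasts $w,\bar w$ with $j<n$, and extend them by (b) to marked words $w_1,\bar w_1$. Let $w''$ be the continuation of $w_1$ up to the start of mark number $1+(j+1)(n+1)$, with law $p(\cdot|w_1)$.

This continuation crosses $n$ marks of $u$. By (b), at each of them it acquires a mark of level $i+1$ with probability at least $c$. Hence, with probability at least $c/2$, it has at least $cn/2$ marks. In that case the induction hypothesis and (a) give
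\[
|r(w_1w'')-r(\bar w_1w'')|\le Cr_0\,\varepsilon_{i+1}(\lceil cn/2\rceil).
\]
Since $\rho_{i+1}(w_1,\bar w_1)\le C$, the laws $p(\cdot|w_1)$ and $p(\cdot|\bar w_1)$ are comparable by (a). So the continuations of $w$ and $\bar w$ can be coupled in such a way that the last inequality applies on an event of probability $c_1>0$, with $c_1$ independent of $n$. Thus
\[
O_j\le(1-c_1)O_{j+1}+Cr_0\,\varepsilon_{i+1}(\lceil cn/2\rceil).
\]
It follows that $O_0/r_0\le C(1-c_1)^n+C\varepsilon_{i+1}(\lceil cn/2\rceil)$, which decays faster than any power of $N$.
\end{proof}

Let $n_0$ be a marked length, let $L$ be the length of a loop ending with $z_0$, and put $n_N=n_0+NL$. Define
\[
P_N=\big(G_0(n_{N+1})-G_0(n_N)\big)/L.
\]
Apply Proposition \ref{memory} at level $0$ to the lengths $a=n_0$, $a'=n_1$, $u=NL$ and $v=L$. This gives $|P_{N+1}-P_N|\le\varepsilon_0(N)$. So $P_N$ converges, and its limit is $P$.

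For words of length $n\ge1$, the derivatives of order $j\ge1$ of $G_i$ with respect to $\tau$ are $O(n^j)$. This follows by downward induction on $i$. Indeed, a derivative of $\log\sum_we^{F_w}$ is a sum of products of weighted averages of products of derivatives of the $F_w$, with total order $j$. Hence $\|P_N\|_{C^{2k}}=O(N^{2k})$. The interpolation inequality $\|F\|_{C^k}^2\le C_{k,m}\|F\|_{C^0}\|F\|_{C^{2k}}$ on the cube yields
\[
\|P_{N+1}-P_N\|_{C^k}=O\big(N^k\varepsilon_0(N)^{1/2}\big).
\]
This is summable, which proves Theorem D. \hfill$\square$

\section{Main result}

We use the following weighted Shannon--McMillan--Breiman theorem (\cite[Proposition A.2]{FH}; see also \cite{KP}). Let $\mu$ be ergodic and $a_1\ge\dots\ge a_d>0$. Then, for almost every $\omega$, the box of depth $(\lfloor ta_i\rfloor)_i$ containing $\omega$ has measure
\[
\exp\Big(-t\sum_ia_i\gamma_i(\mu)+o(t)\Big).
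\]

\begin{lemma}\label{dimmu}
If $\Pi$ is adapted and $\mu\in\M(X)$ is ergodic, then $\hd\Pi_*\mu=D(\mu)$.
\end{lemma}

\begin{proof}
Almost surely $n_i(t,\omega)/t\to1/\chi_i(\mu)$, and so $\mu(Q_t(\omega))=e^{-tD(\mu)+o(t)}$. By (i), the upper local dimension of $\Pi_*\mu$ is at most $D(\mu)$ almost everywhere.

Conversely, take $a_i=(1-\epsilon)/\chi_i(\mu)$, and a set $E$ of positive measure on which the theorem above holds uniformly. For almost every $\omega$ and all large $t$, any box of depth $\mathbf n(t,\omega)$ which meets $E$ has measure at most $\exp(-t((1-\epsilon)D(\mu)-\epsilon))$. By (ii), the lower local dimension of $\Pi_*(\mu|_E)$ is at least $(1-\epsilon)D(\mu)-\epsilon$ almost everywhere. Let $\epsilon\to0$.
\end{proof}

\emph{Proof of Theorem A.} Below, $C,c,K$ depend only on $X$, $\theta$ and $R$. With $1/\chi_{d+1}=0$ we have
\begin{equation}\label{abel}
D=\sum_ih_i\Big(\frac1{\chi_i}-\frac1{\chi_{i+1}}\Big).
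\end{equation}
The coefficients are nonnegative and continuous, so $D$ is upper semicontinuous. Let $\mu_*$ be a maximizer and $D_*=D(\mu_*)$. Put
\[
b_i=\frac1{\chi_i(\mu_*)},\qquad \delta_i=\frac{\gamma_i(\mu_*)}{\chi_i(\mu_*)},\qquad\lambda_i=\frac{\chi_i(\mu_*)}{\chi_1(\mu_*)}.
\]
We measure the fluctuations by the vectors $g$ and $y$ with coordinates
\begin{equation}\label{gy}
g_i=\gamma_i-\delta_i\chi_i,\qquad y_i=\chi_i-\lambda_i\chi_1.
\end{equation}
Both are affine on $\M(X)$ and vanish at $\mu_*$. Also $D-D_*=\sum_ig_i/\chi_i$.

Evaluate the last identity at $(1-s)\mu_*+s\mu$, divide by $s$ and let $s\to0$. We get $b\cdot g(\mu)\le0$ for all $\mu\in\M(X)$. So $\mu_*$ attains the supremum $P(b,\varphi_*)=0$, where $\varphi_*=-\sum b_i\delta_i\varphi_i$.

Any measure $\mu$ attaining this supremum satisfies $P(b,\varphi_*+s\psi)\ge s\int\psi\,d\mu$ for all real $s$ and all locally constant $\psi$. By Theorem D this determines $\int\psi\,d\mu$. Hence
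\begin{equation}\label{unique}
b\cdot g(\mu)=0\quad\Longrightarrow\quad\mu=\mu_*.
\end{equation}
As the unique maximizer of an affine function, $\mu_*$ is an extreme point of $\M(X)$, and so it is ergodic. In view of Lemma \ref{dimmu}, it remains to show that $D$ has no other maximizer and that $\hd\Pi(X)\le D_*$.

For a probability vector $\mathbf q$ on the words of length $k$ of $X$, put
\[
\gamma_i(\mathbf q)=\frac{H_i(\mathbf q)-H_{i-1}(\mathbf q)}k,\qquad\chi_i(\mathbf q)=\frac1k\sum_w\mathbf q(w)S\varphi_i(w),
\]
and define $g(\mathbf q)$ and $y(\mathbf q)$ by \eqref{gy}. Note that $0\le\gamma_i(\mathbf q)\le\log\#\D$ and $1/R\le\chi_i(\mathbf q)\le R$.

\begin{proposition}\label{quad}
There is $c>0$ such that, if $\eta$ is small enough in terms of $X,\theta,R$, then for all large $k$ and all $\mathbf q$,
\[
b\cdot g(\mathbf q)\le\frac Ck-c|g(\mathbf q)|^2-M|y(\mathbf q)|^2,\qquad M=R^8/c.
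\]
\end{proposition}

\begin{proof}
For $|\beta_i|,|\tau_i|\le1/(2R)$ let
\[
\Theta(\beta,\tau)=\sup_{\mu\in\M(X)}\{(b+\beta)\cdot g(\mu)+\tau\cdot y(\mu)\}.
\]
This is the weighted pressure of an affine family of weights and potentials. By Theorem D, its $C^3$ norm is bounded independently of the $\varphi_i$. By \eqref{gibbs},
\begin{equation}\label{test}
b\cdot g(\mathbf q)\le C/k+\Theta(\beta,\tau)-\beta\cdot g(\mathbf q)-\tau\cdot y(\mathbf q).
\end{equation}
Testing with $\mu_*$ gives $\Theta\ge0$, and $\Theta(0,0)=0$. So the gradient of $\Theta$ vanishes at the origin, and $\Theta(\beta,0)\le K|\beta|^2$. Since $g(\mathbf q)$ is uniformly bounded, for small $c$ we may take $\beta=4cg(\mathbf q)$ and $\tau=0$ in \eqref{test}. This gives
\begin{equation}\label{first}
b\cdot g(\mathbf q)\le C/k-2c|g(\mathbf q)|^2.
\end{equation}
We have now fixed $c$ and $M$, independently of $\eta$.

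By hypothesis $|y(\mu)|\le\eta':=\sqrt d\,R\eta$ on $\M(X)$. Therefore $\Theta(0,\tau)\le\eta'|\tau|$. Also $|y(\mathbf q)|\le2\eta'$ for all $\mathbf q$ once $k$ is large, since limits of empirical measures are invariant.

Let $B$ be the quadratic Taylor polynomial of $\Theta(0,\cdot)$ at $0$, so that $|\Theta(0,\tau)-B(\tau)|\le K|\tau|^3$. Looking at the sphere $|\tau|=\sqrt{\eta'}$ and using homogeneity, we find $B(\tau)\le(1+K)\sqrt{\eta'}|\tau|^2$. Hence
\[
\Theta(0,\tau)\le(1+2K)\sqrt{\eta'}\,|\tau|^2\qquad\text{for }|\tau|\le\sqrt{\eta'}.
\]
For small $\eta$ this applies to $\tau=4My(\mathbf q)$ and gives $\Theta(0,\tau)\le2M|y(\mathbf q)|^2$. Then \eqref{test} with $\beta=0$ yields $b\cdot g(\mathbf q)\le C/k-2M|y(\mathbf q)|^2$. Average this with \eqref{first}.
\end{proof}

Fix such an $\eta$. Suppose that $s/R\le L_i\le Rs$ for all $i$, and put $Y_i=L_i-\lambda_iL_1$. Then
\[
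\sum_i\frac{g_i}{L_i}=\frac{\chi_1(\mu_*)}{L_1}\,b\cdot g-\sum_i\frac{g_iY_i}{\lambda_iL_1L_i}.
\]
The last sum is the gain mentioned in the introduction. Its absolute value is at most $R^2|g||Y|/s^2$, and
\[
R^2|g|\frac{|Y|}s\le\frac c{2R^2}|g|^2+\frac{R^6}{c}\frac{|Y|^2}{s^2}.
\]
So Proposition \ref{quad} gives, for $g=g(\mathbf q)$ and $y=y(\mathbf q)$,
\begin{equation}\label{key}
s\sum_i\frac{g_i}{L_i}\le\frac Ck-\frac c{2R^2}|g|^2+\frac{R^6}c\Big(\frac{|Y|^2}{s^2}-|y|^2\Big).
\end{equation}

First let $\mathbf q$ be the $k$-th marginal of $\mu\in\M(X)$. Take $s=1$ and $L_i=\chi_i(\mathbf q)$, so that $Y=y$, and let $k\to\infty$. We obtain $D(\mu)-D_*\le-c|g(\mu)|^2/(2R^2)$. By \eqref{unique}, $\mu_*$ is the only maximizer of $D$.

Now we bound $\hd\Pi(X)$. The description of the covering numbers by a path of entropies and exponents follows \cite{DS}. The idea of averaging over scales goes back to \cite{KP}.

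Fix a large $k$. Let $\ell$ be a multiple of $k$, so large that $\ell/k$ words of length $k$ have at most $e^{\ell/k}$ possible empirical distributions. Cut $\omega\in X$ into consecutive windows of length $\ell$, and cut each window into words of length $k$. The empirical distribution $\mathbf q$ of these words is the \emph{type} of the window. For real $s\in[j\ell,(j+1)\ell)$, let $\gamma_i(s),\chi_i(s),g(s),y(s)$ be the values at the type of the corresponding window. Put
\[
L_i(s)=\int_0^s\chi_i,\qquad Y(s)=\int_0^sy,\qquad s_i(t)=L_i^{-1}(t),\qquad H(t)=\sum_i\int_0^{s_i(t)}\gamma_i.
\]
We claim that, for every $\omega\in X$,
\begin{equation}\label{liminf}
\liminf_{t\to\infty}H(t)/t\le D_*+C/k.
\end{equation}

Since $\sum\delta_i=D_*$, we have $H(t)-D_*t=\sum_i\int_0^{s_i(t)}g_i$. Recall that $g$ is bounded and $s/R\le L_i(s)\le Rs$. By Fubini's theorem,
\begin{align*}
\int_1^T\frac{H(t)-D_*t}{t^2}\,dt
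&=\sum_i\int_0^{s_i(T)}g_i(s)\Big(\frac1{\max(1,L_i(s))}-\frac1T\Big)ds\\
&=\int_1^T\sum_i\frac{g_i(s)}{L_i(s)}\,ds+O(1).
\end{align*}
By Cauchy--Schwarz and Fubini,
\[
\int_1^T\frac{|Y(s)|^2}{s^2}\frac{ds}s\le\int_1^T\frac1{s^2}\int_0^s|y(u)|^2du\,ds\le\int_1^T|y(s)|^2\frac{ds}s+O(1).
\]
So, on dividing \eqref{key} by $s$ and integrating, its last term contributes at most $O(1)$. We obtain
\[
\int_1^T\frac{H(t)-D_*t}{t^2}\,dt\le\frac Ck\log T+O(1),
\]
which implies \eqref{liminf}.

By bounded distortion, $|L_i(n)-S_n\varphi_i(\omega)|\le Cn/k+C\ell$. Therefore $|s_i(t)-n_i(t,\omega)|\le Ct/k+C\ell$. Since $H$ is Lipschitz, it follows from \eqref{liminf} that every $\omega\in X$ satisfies
\begin{equation}\label{good}
\sum_i\int_0^{n_i(t,\omega)}\gamma_i(s)\,ds\le(D_*+C/k)t
\end{equation}
for infinitely many integers $t$. Let $\mathcal Q_t$ be the family of boxes $Q_t(\omega)$ for which \eqref{good} holds.

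We count this family. There are at most $(Rt+1)^d$ depths $(n_1,\dots,n_d)$, and at most $e^{(Rt+\ell)/k}$ choices for the types of the windows up to $n_1$. Fix these data and put $n_{d+1}=0$. On a window lying between $n_{i+1}$ and $n_i$, the box records only the image of the window under $\pi_i$. If the type is $\mathbf q$, the number of possible images is at most
\[
\exp\big(\ell H_i(\mathbf q)/k\big)=\exp\big(\ell(\gamma_1(\mathbf q)+\dots+\gamma_i(\mathbf q))\big).
\]
At most $d$ windows straddle one of the $n_i$. By \eqref{good}, we conclude that $\#\mathcal Q_t\le e^{(D_*+C/k)t}$ for large $t$, after increasing $C$.

For every $t_0$, the sets $\Pi(Q)$ with $Q\in\mathcal Q_t$ and $t\ge t_0$ cover $\Pi(X)$. By (i), $\hd\Pi(X)\le D_*+C/k$. Letting $k\to\infty$ completes the proof. \hfill$\square$

\section{Measure of full dimension}

We first check that a basic set $\Lambda_0$ is sofic. Since $\D$ is a complete set of residues of $\mathbb Z^d$ modulo $A\mathbb Z^d$, every point of $\T^d$ has an expansion $\sum A^{-n}\omega_n$. Consider the subshift of finite type whose allowed words of length $k$ are the initial words of expansions of points of $\Lambda_0$. For large $k$ its image is $\Lambda_0$, by local maximality. Take a point whose orbit accumulates on all of $\Lambda_0$. An expansion of it eventually stays in one irreducible component $X$, and the image of $X$ is $\Lambda_0$.

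Now let $f$, $\Lambda_0$ and $X$ be as in Theorem B. Choose lifts $F$ of $f$ and $\tilde h$ of $h$ to $\R^d$ with $F\circ\tilde h=\tilde h\circ A$. The maps $F_a(x)=F^{-1}(x+a)$, $a\in\D$, are triangular. In a norm $\max_i\epsilon^i|x_i|$ they contract by a factor $\kappa<1$, where $\epsilon$ and $\kappa$ depend only on $R$ and $d$. Define $\Pi\colon\Sigma\to\R^d$ by
\[
\Pi\omega=\lim_{n\to\infty}F_{\omega_1}\circ\dots\circ F_{\omega_n}(0)=\tilde h\Big(\sum_nA^{-n}\omega_n\Big).
\]
Then $\Pi(X)$ projects onto $\Lambda$, the diameter of $\Pi(\Sigma)$ is bounded in terms of $R$ and $d$, and
\begin{equation}\label{lift}
F^k(\Pi\omega)=\Pi(\sigma^k\omega)+N_k(\omega),\qquad N_k(\omega)=\sum_{j=1}^kA^{k-j}\omega_j.
\end{equation}
Let $\varphi_i=\log|\partial_iF_i|\circ\Pi$. These functions satisfy the bounds in Theorem A, with constants depending only on $\alpha$, $R$ and $d$.

\begin{lemma}\label{adapted}
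The map $\Pi$ is adapted.
\end{lemma}

\begin{proof}
Fix $\omega,\omega'$ and $t$, and write $n_i=n_i(t,\omega)$. Put
\[
\Delta_i^k=|F^k(\Pi\omega)_i-F^k(\Pi\omega')_i|,\qquad u_i^k=e^{t-S_k\varphi_i(\omega)}\Delta_i^k.
\]
Apply the mean value theorem to $F_i$, first in the variable $x_i$ and then in the earlier variables. Since $\varphi_i-\varphi_j\ge1/R$ for $j<i$, we get
\begin{equation}\label{rec}
\big|u_i^{k+1}-\xi_i^ku_i^k\big|\le Ce^{-k/R}\sum_{j<i}u_j^k,\qquad\text{where }|\log\xi_i^k|\le C(\Delta_i^k)^\alpha.
\end{equation}

Suppose that $\omega'\in Q_t(\omega)$. Then $\pi_i\omega$ and $\pi_i\omega'$ agree up to $n_i$, because $n_1\ge\dots\ge n_d$. By triangularity and \eqref{lift}, $\Delta_i^k\le C\kappa^{n_i-k}$ for $k\le n_i$. Thus $u_i^{n_i}\le C$ and $\sum_{k\le n_i}|\log\xi_i^k|\le C$. Running \eqref{rec} backwards in $k$, successively for $i=1,\dots,d$, gives $u_i^k\le C$ for all $k\le n_i$. The case $k=0$ is (i).

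Suppose instead that $|\Pi\omega-\Pi\omega'|\le\epsilon e^{-t}$, with $\epsilon$ small. We show by induction on $i$ that $u_i^k\le C_i\epsilon\le1$ for $k\le n_i$. As long as $u_i^l\le1$ for $l\le k<n_i$, we have $\Delta_i^l\le e^{-(n_i-l)/R}$. Hence $\sum_{l\le k}|\log\xi_i^l|\le C$, and \eqref{rec} gives
\[
u_i^{k+1}\le C\epsilon\Big(1+\sum_{j<i}C_j\Big)=:C_i\epsilon.
\]
This is at most $1$ for small $\epsilon$, so the induction continues.

In particular $\Delta_i^{n_i}\le1$. By \eqref{lift}, the $i$-th coordinate of $N_{n_i}(\omega')$ has a bounded number of possible values. Given $\pi_{i-1}\omega'$ up to $n_i$, this integer determines the $i$-th coordinates of $\omega'_1,\dots,\omega'_{n_i}$, by uniqueness of expansions in base $m_i$. Applying this for $i=1,\dots,d$ proves (ii).
\end{proof}

\emph{Proof of Theorem B.} The projection $\R^d\to\T^d$ preserves the dimension of sets and of measures. The ergodic measures on $\Lambda$ are exactly the images of the ergodic measures on $X$, and the exponents correspond. By Theorem A and Lemma \ref{adapted}, the image of $\mu_*$ has full dimension. If the image of an ergodic measure $\mu$ has full dimension, then $D(\mu)=D_*$ by Lemma \ref{dimmu}, and so $\mu=\mu_*$.

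Finally, skew products $C^{1+\alpha}$ close to $f_0$ lie in a fixed class $\mathcal S(\alpha,R)$, and their exponents are uniformly close to the numbers $\log|m_i|$. \hfill$\square$

\section{Proof of Theorem C}

We use the rotating construction of \cite{DS}, with three colours of letters. Near a linear map, the entropy gained by mixing colours would outweigh the gain from rotating them. To prevent this, we use a very small perturbation which makes changes of colour expensive.

Let $\zeta=e^{2\pi\mathrm i/3}$. For $z\in\mathbb C$ and $i=1,2,3$, put $u_i(z)=\operatorname{Re}(\zeta^iz)$ and $v_i(z)=\operatorname{Im}(\zeta^iz)$. Then
\begin{equation}\label{trig}
\sum_iu_i=\sum_iv_i=0,\qquad\sum_iu_i(z)v_i(w)=\tfrac32\operatorname{Im}(\bar zw).
\end{equation}
Put $a_i=2^{i-1}$ and $m_i=27^{30a_i}$, and let $f_0=\operatorname{diag}(m_1,m_2,m_3)$.

The \emph{colours} are $2,2\zeta,2\zeta^2$. For a colour $z$ we have $u_i(z)\in\{2,-1\}$. Let $E$ be the set of letters $e=(z,e^1,e^2,e^3)$, where $z$ is a colour and $e^i$ ranges over a set of $27^{a_i(2+u_i(z))}$ elements. Thus $\#E\le3\cdot27^{28}$.

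Let $\epsilon>0$ be small and $L=\lceil\epsilon^{-2}\rceil$. Given a sequence $(e_n)\in E^{\mathbb N}$ with colours $z_n$, call $n$ \emph{good} if $z_n=\dots=z_{n+L}$, and \emph{bad} otherwise. Define three sequences of digits by
\[
\omega_n^3=e_n,\qquad\omega_n^i=\begin{cases}(z_n,e_n^i)&\text{if $n$ is good},\\(z_n,*)&\text{if $n$ is bad},\end{cases}\qquad i=1,2.
\]
The sequences $\omega=(\omega_n^1,\omega_n^2,\omega_n^3)_n$ form a subshift $X$ conjugate to $E^{\mathbb N}$. Let
\[
\varphi_i(\omega)=(1+\epsilon v_i(z_1))\log m_i.
\]

Assign to the possible $i$-th digits distinct multiples $k_i(\cdot)$ of $4$ in $[4,m_i-4]$, independently of $\epsilon$. For a small $\delta>0$, put $\delta_1=\delta_2=\delta$ and $\delta_3=1$. Define a bounded map $\Pi=(\Pi_1,\Pi_2,\Pi_3)$ on $X$ by
\[
\Pi_i\omega=\delta_ik_i(\omega_1^i)/m_i+e^{-\varphi_i(\omega)}\Pi_i(\sigma\omega).
\]
For small $\epsilon$ we have $e^{-\varphi_i}\le2/m_i$, so each $\Pi_i$ codes a strongly separated self-similar system. If the $i$-th digits of $\omega$ and $\omega'$ first differ at place $n+1$, then $|\Pi_i\omega-\Pi_i\omega'|$ is comparable to $e^{-S_n\varphi_i(\omega)}$. Hence $\Pi$ is adapted, with a single box in (ii).

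\emph{The map.} Let $\Lambda_0$ be the Sierpinski sponge with digits $(0,0,k_3(e))$, $e\in E$. Fix smooth functions $\beta_e$ on the circle, with disjoint supports, such that $\beta_e=1$ on $[k_3(e)/m_3,(k_3(e)+2)/m_3]$. Fix a smooth periodic function $\psi$ with $\psi(x)=x$ near $0$.

For $i=1,2$, the number $e^{\varphi_i(\omega)}k_i(\omega_1^i)/m_i$ is a locally constant function of the point $\Pi_3\omega$. Extend it to a smooth function $t_i$ on the circle. Writing $\varphi_i(e)$ for the value of $\varphi_i$ when the first letter is $e$, define
\begin{align*}
f_i(x)&=m_ix_i+\psi(x_i)\sum_e(e^{\varphi_i(e)}-m_i)\beta_e(x_3)-\delta t_i(x_3),\qquad i=1,2,\\
f_3(x)&=m_3x_3+\sum_e(e^{\varphi_3(e)}-m_3)\big(x_3-k_3(e)/m_3\big)\beta_e(x_3).
\end{align*}
Then $f\circ\Pi=\Pi\circ\sigma$ on the torus. Choosing $\epsilon$ small and then $\delta$ small makes $f$ as $C^\infty$ close to $f_0$ as we wish. It also makes $\Pi$ uniformly close to the coding of $\Lambda_0$. By expansiveness, $\Lambda=\Pi(X)$ is the continuation of $\Lambda_0$.

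\emph{Invariant measures.} Let $\mu$ be ergodic on $X$. Let $z=\int z_1\,d\mu$, let $p$ be the probability that $1$ is bad, and let $h_c$ be the entropy of the sequence of colours. Put $\Gamma_i=a_i(2+u_i(z))\log27$. Conditioning on the colours gives
\[
h_1\le h_c+\Gamma_1-p\log27,\quad h_2\le h_c+\Gamma_1+\Gamma_2,\quad h_3\le h_c+\Gamma_1+\Gamma_2+\Gamma_3.
\]
A block of $L+1$ colours is constant with probability $1-p$, so $h_c\le p\log3+(\log6)/L$. For small $\epsilon$ we have $1/\chi_1-1/\chi_2\ge1/(3\chi_1)$. Therefore, in \eqref{abel}, the term $-p\log27$ compensates the term $p\log3$. Using Lemma \ref{dimmu} and \eqref{trig}, we get
\begin{equation}\label{upper}
\hd\Pi_*\mu\le\frac1{30}\sum_i\frac{2+u_i(z)}{1+\epsilon v_i(z)}+\frac1L=\frac15+O(\epsilon^2),
\end{equation}
uniformly in $\mu$.

\emph{The set.} Let $\kappa=2\pi/\log2$ and $W(s)=s^{1+\mathrm i\kappa}/(1+\mathrm i\kappa)$. Then $W(2s)=2W(s)$. The derivative $W'(s)=s^{\mathrm i\kappa}$ lies on the unit circle, and hence in the convex hull of the colours.

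Divide each interval $[j^2,(j+1)^2)$ into three runs of constant colour, with lengths proportional, up to rounding, to the barycentric coordinates of $W'(j^2)$. This gives a sequence of colours with $z_1+\dots+z_n=W(n)+o(n)$, for which the bad positions have density zero. Let $\nu$ be the measure on $X$ with these colours and with all the $e_n^i$ independent and uniformly distributed.

For $\omega$ in the support of $\nu$, write $t=T\log m_1$ and $s_i=a_in_i(t,\omega)$. Since $a_iW(s)=W(a_is)$, we have
\[
s_i+\epsilon v_i(W(s_i))=T+o(T),\qquad-\log_{27}\nu(Q_t(\omega))=\sum_i\big(2s_i+u_i(W(s_i))\big)+o(T).
\]
The first equation gives $s_i=T-\epsilon v_i(W(T))+O(\epsilon^2T)+o(T)$. We substitute this in the second, using $|W''(s)|=\kappa/s$ and \eqref{trig}:
\begin{align*}
-\log_{27}\nu(Q_t(\omega))&=6T-\epsilon\sum_iu_i(W'(T))\,v_i(W(T))+O(\epsilon^2T)+o(T)\\
&=\Big(6+\frac{3\epsilon\kappa}{2(1+\kappa^2)}+O(\epsilon^2)\Big)T+o(T).
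\end{align*}
By the mass distribution principle,
\[
\hd\Lambda\ge\frac15+\frac{\epsilon\kappa}{20(1+\kappa^2)}-O(\epsilon^2).
\]
For small $\epsilon$ this exceeds the bound \eqref{upper}. \hfill$\square$

\begin{rem}
In this example the ratios of the exponents vary by $O(\epsilon)$, and the H\"older norms stay bounded. So the constant $\eta$ of Theorem A must depend on $X$. We have not treated the case in which two of the numbers $|m_i|$ coincide.
\end{rem}

\end{document}
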